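# Connectivity under vertex failures via ears and prefix sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Pilipczuk, Schirrmacher, Siebertz, Toruńczyk, and Vigny that connectivity under $k$ vertex failures can be decided by a deterministic data structure of linear size, in time depending only on $k$. The proof uses neither unbreakable decompositions nor torso queries. A greedy ear procedure splits the graph into parts with spanning trees of bounded degree. Inside a part, a component is recognized by the vanishing of one integer, which is read off from prefix sums. The construction time and the size become polynomial in $k$, and the query time drops from $2^{2^{O(k)}}$ to $2^{O(k^3)}$.

Independently, we give a short proof of the model-checking theorem for separator logic from the same paper.

## 1 Introduction

### 1.1 Connectivity under vertex failures

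Suppose that a few nodes of a large network stop working, and we wish to know whether two other nodes can still communicate. A *connectivity oracle under vertex failures* answers such questions without searching the network. It preprocesses a graph $G$ and a number $k$. Given vertices $s,t$ and a set $S$ of at most $k$ vertices, it decides whether $s$ and $t$ are connected in $G-S$. Throughout, $n$ is the number of vertices of $G$, and $\|G\|$ counts its vertices and edges together.

Duan and Pettie [DP20] built an oracle from a hierarchy of low-degree forests and two-dimensional range searching. Their hierarchy was recently simplified in [BFSW26], and Kosinas [Kos23] found an oracle based on depth-first search. In all of these, the time to process $S$ grows with $n$. The oracle of van den Brand and Saranurak [BS19] avoids this dependence, but is randomized and has quadratic size.

Pilipczuk, Schirrmacher, Siebertz, Toruńczyk, and Vigny [PSSTV22, Theorem 1.1] obtained a deterministic oracle with construction time $2^{2^{O(k)}}n^2\|G\|$, size $2^{2^{O(k)}}\|G\|$, and query time $2^{2^{O(k)}}$. They run a dynamic program on the unbreakable tree decomposition of Cygan et al. [CLPPS19], and accelerate it by a data structure for products in a semigroup of torsos. Li, Long, Pidugu, Saranurak, and Wang [LLPSW26] refined this framework. They answer queries in time polynomial in $k$, with size slightly superlinear in $n$ and construction time exponential in $k$. Both proofs depend on an algorithm that computes an unbreakable decomposition.

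Our main result is the theorem of [PSSTV22] with better bounds and a proof that needs no such decomposition.

**Theorem 1.1.** *There is a deterministic algorithm that, for a graph $G$ and an integer $k\ge1$, builds in time $k^{O(1)}n^2\|G\|$ a data structure of size $k^{O(1)}n$ with the following property. Given vertices $s,t$ and a set $S$ of at most $k$ vertices, it decides in time $2^{O(k^3)}$ whether $G$ has an $s$–$t$ path avoiding $S$.*

The proof uses three textbook facts: Menger's theorem, Mader's theorem on highly connected subgraphs, and constant-time level ancestor queries.

Several ideas have precedents.

- Cutting a tour of a low-degree tree into intervals comes from [DP20].
- Joining all inseparable pairs of vertices yields the *improved graph* [Bod03]. It was combined with decomposition by clique separators in [LPPS17], and our partition is a relative of that decomposition.
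- Sums in which the edges inside a set cancel are the basis of graph sketching [AGM12]. Parter and Tzalik [PT26] decode a deterministic sketch by testing every candidate cut.
- Controlling the signs of a polynomial by simple and double roots is familiar from the theory of cyclic polytopes.

What we have not seen before is the degree bound obtained from ears (Lemma 4.2) and the exact test for components (Claim 5.2).

### 1.2 An algorithmic meta theorem

*Separator logic* [Boj21, SSV21] is first-order logic on graphs with additional atoms $\mathsf{conn}_\ell(s,t,u_1,\dots,u_\ell)$, stating that some $s$–$t$ path avoids $u_1,\dots,u_\ell$. The second main theorem of [PSSTV22] is the following.

**Theorem 1.2.** *For every class $\mathscr C$ of graphs excluding a fixed topological minor there is a computable function $f$ such that a sentence $\varphi$ of separator logic can be evaluated on $G\in\mathscr C$ in time $f(\varphi)\|G\|^3$.*

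The original proof expresses the oracle by a formula over augmented trees and converts formulas into automata. The later proof of Schirrmacher et al. [SSSTV24], which covers a stronger logic, computes types bottom-up and maintains small representative structures. We keep that bottom-up scheme and the two external results used in [PSSTV22], including the unbreakable decomposition. The automata and the representatives are replaced by one induction on formulas, in the style of Feferman and Vaught [FV59].

**Organization.** Section 2 explains the idea of the oracle, and Section 3 lists the results we quote. Sections 4 and 5 prove Theorem 1.1. Section 6 proves Theorem 1.2 and is independent of them.

## 2 Overview

**The case of a Hamiltonian path.** Suppose that $1,2,\dots,n$ is a path in $G$. The set $S$ cuts it into at most $k+1$ intervals, and every component of $G-S$ is a union of some of them. We can afford to try every union $U$, so we only need to test whether all edges leaving $U$ end in $S$.

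There is a polynomial $Q$ of degree at most $2k$ that is positive on $U$, zero on $S$, and negative on the other vertices. Consider
$$\sum_{u\in U}\ \sum_{v\in N(u)}Q(u)\,Q(v)\,\bigl(Q(v)-Q(u)\bigr).$$
Edges inside $U$ cancel, edges to $S$ contribute zero, and every other edge leaving $U$ contributes a positive amount. So the sum vanishes exactly when $U$ passes the test. After expanding it into monomials $u^av^b$, we can evaluate it from prefix sums that do not depend on the query.

**General graphs.** A walk around a spanning tree of bounded degree serves as well as a Hamiltonian path. To obtain such trees, we first add all edges that cannot affect any answer. We then grow a part by adding paths between non-adjacent vertices, and open a new part when this is impossible. Each part has a spanning tree of degree $O(k^2)$, and its neighbors in earlier parts form a clique. A query follows these cliques towards the first part that meets the component of the given vertex.

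## 3 Preliminaries

We work on a word RAM with words of $\Theta(\log n)$ bits. Integers of $O(r\log n)$ bits occupy $O(r)$ words and can be added and multiplied in time $O(r^2)$.

### 3.1 Graphs

Graphs are finite, simple, and undirected, and components are identified with their vertex sets. A set $Z$ *separates* $x$ and $y$ if $x,y\notin Z$ and they lie in different components of $G-Z$. A clique may be empty.

By Menger's theorem, any two vertices of a $c$-connected graph are joined by $c$ internally disjoint paths. Its augmenting-path proof decides in time $O(k\|G\|)$ whether two non-adjacent vertices can be separated by at most $k$ vertices.

**Theorem 3.1** (Mader; see [Die17, Theorem 1.4.3]). *For every integer $c\ge1$, a graph of average degree at least $4c$ has a $(c+1)$-connected subgraph.*

**Theorem 3.2** ([BF04]). *A rooted forest can be preprocessed in linear time and space so that the ancestor of a given node at a given depth is found in constant time.*

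### 3.2 Tools for separator logic

This subsection is used only in Section 6.

For a node $x$ of a rooted tree decomposition, let $\mathsf{adh}(x)$ be the intersection of $\mathsf{bag}(x)$ with the parent bag; it is empty at the root. Let $\mathsf{cone}(x)$ be the union of the bags in the subtree at $x$. Put $\mathsf{comp}(x)=\mathsf{cone}(x)\setminus\mathsf{adh}(x)$ and $G_x=G[\mathsf{cone}(x)]$.

**Theorem 3.3** ([CLPPS19]). *There is a computable $q=q(k)\in 2^{O(k)}$ such that in time $2^{O(k^2)}n^2\|G\|$ one can find a rooted tree decomposition of $G$ with at most $n+1$ nodes, in which every node $x$ satisfies:*

1. *$|\mathsf{adh}(x)|\le q$;*
2. *for $|S|\le k$, at most one component of $G_x-S$ has more than $q$ vertices in $\mathsf{bag}(x)$;*
3. *unless $x$ is the root, $G[\mathsf{comp}(x)]$ is connected and contains a neighbor of every vertex of $\mathsf{adh}(x)$.*

Item 2 is the consequence of unbreakability that we need. For a disconnected graph, place an empty root bag above the decompositions of its components.

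The *Gaifman graph* of a structure joins two elements if they occur together in a relation.

**Theorem 3.4** ([DKT13]). *There is a computable $g$ such that a first-order formula $\psi$ can be evaluated on a given tuple of a structure $A$ in time $g(h,\psi)\,|A|$, provided that the Gaifman graph of $A$ excludes the complete graph on $h$ vertices as a topological minor.*

## 4 The oracle for general graphs: proof of Theorem 1.1

We may assume that $V(G)=\{1,\dots,n\}$, $n\ge2$, and $k\le n$.

### 4.1 Ingredients

Call a graph *saturated* if every two distinct non-adjacent vertices can be separated by at most $k$ vertices.

**Lemma 4.1.** *In time $O(kn^2\|G\|)$ one can compute a saturated graph $G^*$ on $V(G)$ such that $G-S$ and $G^*-S$ have the same components whenever $|S|\le k$.*

*Proof.* Add an edge between every two non-adjacent vertices that cannot be separated in $G$ by at most $k$ vertices. If a new edge has both ends outside $S$, then they were already connected in $G-S$. So the components do not change. In particular, a pair that remains non-adjacent is separated in $G^*$ by the same set as in $G$. ∎

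From now until the end of Section 5 we replace $G$ by $G^*$. For an ordered partition $B_1,\dots,B_p$ of $V(G)$, write $V_i=B_1\cup\dots\cup B_i$, with $V_0=\emptyset$. Let $K_i$ be the set of vertices of $V_{i-1}$ that have a neighbor in $B_i$.

**Lemma 4.2.** *In time $O(n^3)$ one can compute a partition $B_1,\dots,B_p$ in which every $K_i$ is a clique, together with a spanning tree of each $G[B_i]$ of maximum degree at most $9k^2+2$.*

*Proof.* An *ear* of a set $X$ is a path whose ends are distinct non-adjacent vertices of $X$ and whose interior avoids $X$. Start with $X=\emptyset$ and repeat the following until $X=V(G)$.

- If $X$ has an ear, choose one and add its interior to $X$ and to the current part.
- Otherwise, open a new part consisting of any one vertex outside $X$, and add that vertex to $X$.

The part $B_i$ was opened because $V_{i-1}$ has no ear. Hence every ear chosen for $B_i$ has an end in $B_i$, and so $G[B_i]$ is connected. Two non-adjacent vertices of $K_i$ would be joined through $B_i$ by an ear of $V_{i-1}$. Thus $K_i$ is a clique.

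Fix $i$ and consider only the ears chosen for $B_i$. Their interiors are disjoint and cover $B_i$ except for its first vertex. We will assign each ear to one of its ends in $B_i$. Removing the other end from the ear leaves a path that attaches the interior to an earlier vertex of $B_i$. These paths, with the first vertex, form a spanning tree of $G[B_i]$. The degree of a vertex in it is at most $2$ plus the number of ears assigned to that vertex. So it suffices to assign at most $9k^2$ ears to each vertex.

Note first that at most $k$ ears have the same pair of ends, because a set separating the ends meets all their interiors.

*Ears with an end in $K_i$.* Assign each of these to its end in $B_i$. Suppose that $x$ receives one, with other end $y$, and let $Z$ separate $x$ and $y$, where $|Z|\le k$. Since $K_i$ is a clique, $Z$ meets every ear from $x$ to $K_i$. A vertex of $Z\cap B_i$ lies on at most one of these ears, and a vertex of $Z\cap K_i$ on at most $k$. So $x$ receives at most $k^2$ of them.

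*Ears with both ends in $B_i$.* Let $M$ be the simple graph on $B_i$ whose edges are the pairs of ends of these ears. We claim that $M$ has no $(2k+1)$-connected subgraph. Otherwise, take an edge $xy$ of such a subgraph and $2k+1$ internally disjoint $x$–$y$ paths in it. Replace each of their edges by an ear with the same ends. This gives $2k+1$ walks from $x$ to $y$ in $G$. A vertex other than $x,y$ lies on at most two of the walks, since it belongs to at most one of the paths and to the interior of at most one ear. Therefore no set of at most $k$ vertices separates $x$ and $y$ in $G$. But they are the ends of an ear, hence non-adjacent in $G$, which contradicts saturation.

By Theorem 3.1, every nonempty subgraph of $M$ has a vertex of degree less than $8k$. Delete such vertices one at a time, and assign each ear to the end deleted first. Each vertex receives fewer than $8k\cdot k$ further ears, as required.

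*Running time.* The set $X$ has an ear exactly when some component of $G-X$ has two non-adjacent neighbors in $X$. Test each component once, when it first appears, in time $O(n^2)$. There are at most $n$ steps, each destroys exactly one component, and none is left at the end. So at most $n$ components ever appear. Finding an ear and recomputing the components takes time $O(n^2)$ per step, and assigning the ears takes time $O(n^2)$ per part. ∎

Fix this partition. The last ingredient handles a single part, and is proved in Section 5.

**Lemma 4.3.** *In time $k^{O(1)}n^2$ one can build a data structure of size $k^{O(1)}n$ that answers the following query in time $2^{O(k^3)}$. Given a set $S$ of at most $k$ vertices and $v\in B_i\setminus S$, decide whether the component $C$ of $v$ in $G[V_i]-S$ is contained in $B_i$. If so, return a vertex of $C$ that depends only on $C$ and $S$.*

### 4.2 Data structure

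Define a rooted forest $F$ on $\{1,\dots,p\}$. If $K_i=\emptyset$, then $i$ is a root. Otherwise the parent of $i$ is the largest $j$ with $B_j\cap K_i\ne\emptyset$. In that case $j<i$, and $G$ has an edge between $B_i$ and $B_j$.

We store:

- the index of the part of each vertex, and one vertex of each part;
- $\min(k+1,|K_i|)$ vertices of each $K_i$;
- the forest $F$, the depths of its nodes, and the structure of Theorem 3.2;
- the structure of Lemma 4.3.

The graph itself is then discarded. The size and the construction time are as claimed in Theorem 1.1.

### 4.3 Answering a query

Fix $S$ with $|S|\le k$.

**Claim 4.4.** *Two vertices of $V_i$ that are connected in $G-S$ are connected in $G[V_i]-S$.*

*Proof.* Take a shortest path between them in $G-S$, and let $j$ be the largest index of a part that it meets. If $j>i$, then a maximal subpath inside $B_j$ is preceded and followed by vertices of $K_j$. These are adjacent, so the path could be shortened. ∎

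For $v\notin S$ we compute a representative of its component $D$ in $G-S$. Call an index $i$ *affected* if $B_i$ meets $S$. Repeat the following round.

1. Let $B_i$ be the part containing $v$. If $i$ is unaffected, replace $i$ by its highest ancestor that can be reached through unaffected nodes only, and replace $v$ by the stored vertex of that part.
2. Query Lemma 4.3 with $S$ and $v$. If it returns a vertex, output that vertex and stop. Otherwise replace $v$ by a stored vertex of $K_i$ outside $S$.

**Correctness.** Step 1 keeps $v$ in $D$, because the parts it passes are connected and disjoint from $S$, and consecutive ones are adjacent. If Step 2 does not stop, then the component of $v$ in $G[V_i]-S$ leaves $B_i$. It therefore meets the clique $K_i$ and contains all of $K_i\setminus S$. One of the stored vertices lies in this nonempty set, so the replacement is possible and keeps $v$ in $D$.

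When Step 2 stops, the component it examined is $D\cap V_i$ by Claim 4.4, and it is contained in $B_i$. Thus $B_i$ is the first part that meets $D$, and the output is a vertex of $D$ depending only on $D$ and $S$. Hence $s$ and $t$ are connected in $G-S$ exactly when both lie outside $S$ and have the same representative.

**Running time.** Step 1 takes time $O(k)$. Indeed, one level ancestor query per affected index tells us which of them are ancestors of $i$. We move to the ancestor of $i$ just below the deepest of these, or to the root if there is none.

In a round that does not stop, the index $i$ of Step 2 has a parent $j$, and $i$ or $j$ is affected. All later rounds use indices at most $j$. So each affected index occurs at most once as $i$ and at most once as $j$. There are thus at most $2k+1$ rounds, taking total time $2^{O(k^3)}$.

This proves Theorem 1.1, subject to Lemma 4.3.

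## 5 Component queries

We now prove Lemma 4.3. Each part is treated separately, so write $B=B_i$ and $H=G[V_i]$. Put $r=12k^3+1$.

**Tables.** Let $w_1,\dots,w_L$, with $L=2|B|-1$, be the depth-first walk around the spanning tree of $G[B]$. It visits each vertex of $B$ at least once and at most $9k^2+3\le12k^2$ times. Give each vertex $u$ of $H$ a *coordinate*
$$x_u=\begin{cases}\min\{j: w_j=u\}&\text{if }u\in B,\\ -u&\text{if }u\notin B.\end{cases}$$
Store the walk and, with each vertex of $B$, the list of its positions on the walk. For $0\le a,b\le4r$ and $0\le j\le L$, store the prefix sum
$$P_{a,b}(j)=\sum_{u\in B,\ x_u\le j}\ \ \sum_{u'\in N_H(u)}x_u^{\,a}\,x_{u'}^{\,b}.$$
Coordinates have absolute value at most $2n$, so each entry occupies $O(r)$ words. The tables take space $O(r^3|B|)$ and are computed in time $r^{O(1)}n|B|$. Summing over the parts gives the bounds in the lemma.

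**Gaps.** Given $S$ and $v\in B\setminus S$, let
$$R=\{0\}\cup\{j:w_j\in S\}\cup\{-u:u\in S\setminus B\}.$$
Then $|R|\le r$, and a vertex of $H$ has its coordinate in $R$ exactly when it belongs to $S$. The set $R$ cuts the real line into open intervals, which we call *gaps*. At most $r$ gaps are positive. For a set $\mathcal A$ of positive gaps, let $U(\mathcal A)\subseteq B\setminus S$ consist of the vertices whose coordinates lie in those gaps. Call $\mathcal A$ *closed* if every edge of $H$ leaving $U(\mathcal A)$ ends in $S$.

Let $C$ be the component of $v$ in $H-S$, and let $\mathcal A_C$ be the set of gaps that contain the coordinate of some vertex of $C$.

**Claim 5.1.** *A closed set $\mathcal A$ with $v\in U(\mathcal A)$ exists if and only if $C\subseteq B$. In that case $\mathcal A_C$ is the unique smallest such set.*

*Proof.* If $\mathcal A$ is closed and $v\in U(\mathcal A)$, then $C\subseteq U(\mathcal A)\subseteq B$ and $\mathcal A_C\subseteq\mathcal A$. Conversely, suppose that $C\subseteq B$. Two vertices with coordinates in the same positive gap are joined by a piece of the walk that avoids $S$. Hence $U(\mathcal A_C)=C$, and $\mathcal A_C$ is closed. ∎

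**Claim 5.2.** *One can decide in time $r^{O(1)}$ whether a given set $\mathcal A$ of positive gaps is closed.*

*Proof.* Let
$$Q(z)=\pm\prod_{j\in R}(z-j)^{e_j},$$
where $e_j=1$ if exactly one of the two gaps next to $j$ belongs to $\mathcal A$, and $e_j=2$ otherwise. Choose the sign $+$ exactly when the rightmost gap belongs to $\mathcal A$. Then $Q$ is positive on the gaps in $\mathcal A$ and negative on the other gaps. Writing $U=U(\mathcal A)$, we see that $Q(x_u)$ is positive for $u\in U$, zero for $u\in S$, and negative for all other vertices of $H$. Put
$$\Gamma(y,z)=Q(y)\,Q(z)\,\bigl(Q(z)-Q(y)\bigr),\qquad \Phi=\sum_{u\in U}\ \sum_{u'\in N_H(u)}\Gamma(x_u,x_{u'}).$$
An edge inside $U$ contributes two terms, which cancel because $\Gamma(y,z)=-\Gamma(z,y)$. An edge from $U$ to $S$ contributes zero. For any other edge $uu'$ with $u\in U$ we have $Q(x_u)>0>Q(x_{u'})$, so its contribution is positive. Therefore $\mathcal A$ is closed if and only if $\Phi=0$.

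Since $\deg Q\le2r$, we can expand $\Gamma(y,z)=\sum_{a,b\le4r}\gamma_{a,b}\,y^az^b$, with integer coefficients of $O(r\log n)$ bits. Then
$$\Phi=\sum_{(j,j')\in\mathcal A}\ \sum_{a,b\le 4r}\gamma_{a,b}\,\bigl(P_{a,b}(j'-1)-P_{a,b}(j)\bigr),$$
where $j'$ is read as $L+1$ for the unbounded gap. The expansion and this sum take time $r^{O(1)}$. ∎

To answer the query, test each of the at most $2^r$ sets of positive gaps that include the gap of $x_v$. By Claim 5.1, this decides whether $C\subseteq B$ and, if so, finds $\mathcal A_C$. In that case return $w_{j+1}$, where $j$ is the left end of the first gap in $\mathcal A_C$. This vertex is joined to a vertex of $C$ by a piece of the walk within that gap, so it belongs to $C$. It depends only on $C$ and $S$. The total time is $2^rr^{O(1)}=2^{O(k^3)}$.

This completes the proofs of Lemma 4.3 and Theorem 1.1. ∎

## 6 Model-checking separator logic: proof of Theorem 1.2

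Here $G$ is again the input graph. It excludes the complete graph on $h$ vertices as a topological minor, for a constant $h$ depending on $\mathscr C$. Let $d$ be the quantifier rank of $\varphi$, and choose $k\ge1$ so that $\varphi$ uses $\mathsf{conn}_\ell$ only for $\ell\le k$. All formulas of separator logic below obey the same restriction. Compute the decomposition of Theorem 3.3, and list each $\mathsf{adh}(x)$ as a tuple $\bar a_x$.

**Types.** For a graph $H$ and a tuple $\bar a$, let $\mathrm{tp}_0(H,\bar a)$ be the set of atomic formulas satisfied by $\bar a$, and let
$$\mathrm{tp}_{i+1}(H,\bar a)=\bigl(\mathrm{tp}_0(H,\bar a),\ \{\mathrm{tp}_i(H,\bar ab):b\in V(H)\}\bigr).$$
As usual, for each rank $i$ and tuple length this definition gives a computable finite list of candidate types, each described by a formula of quantifier rank at most $i$. From a type of rank $i$ one can compute the types of lower rank and the truth values of all formulas of rank at most $i$.

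We compute $\mathrm{tp}_d(G_x,\bar a_x)$ for every node $x$, from the leaves upwards. The type at the root decides $\varphi$.

**Bag structures.** Once the children of $x$ have been processed, form a structure $A_x$ whose elements are the vertices of $\mathsf{bag}(x)$ and the children of $x$. It has:

- a unary predicate for $\mathsf{bag}(x)$, and the edge relation of $G[\mathsf{bag}(x)]$;
- for each $\ell\le q$, a binary relation joining each child $y$ to the $\ell$-th entry of $\bar a_y$, if there is one;
- unary predicates that label each child $y$ by $\mathrm{tp}_d(G_y,\bar a_y)$.

**Lemma 6.1.** *From $k$, $d$, and a formula $\psi(\bar z)$ of separator logic of rank at most $d$, one can compute a first-order formula $\psi'(\bar z)$ such that, for every node $x$ and every tuple $\bar a$ in $\mathsf{bag}(x)$,*
$$G_x\models\psi(\bar a)\iff A_x\models\psi'(\bar a).$$

*Proof.* We describe a tuple $\bar b=(b_1,\dots,b_j)$ of vertices of $G_x$, where $j\le d$, by its *shadow* $\bar p$ and its *record* $\bar\tau$. If $b_i\in\mathsf{bag}(x)$, then $p_i=b_i$ and $\tau_i=\bot$. Otherwise $p_i$ is the unique child $y$ with $b_i\in\mathsf{comp}(y)$, and
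$$\tau_i=\mathrm{tp}_{d-i}(G_y,\bar a_y\bar c),$$
where $\bar c$ lists those of $b_1,\dots,b_i$ that lie in $\mathsf{comp}(y)$. There are finitely many candidate records.

The *current type* of a child $y$ is $\tau_i$ for the last $i$ with $p_i=y$, or the label of $y$ if there is no such $i$. It has rank at least $d-j$, and it is the type of $\bar a_y$ followed by all the $b_i$ in $\mathsf{comp}(y)$. For fixed $\bar\tau$, quantifier-free formulas in $\bar p$ and $y$ determine both $\{i:p_i=y\}$ and the current type of $y$.

For each formula $\psi(\bar z,v_1,\dots,v_j)$ of rank at most $d-j$ and each $\bar\tau$, we construct a first-order formula $\psi_{\bar\tau}$ such that
$$G_x\models\psi(\bar a,\bar b)\iff A_x\models\psi_{\bar\tau}(\bar a,\bar p)$$
whenever $\bar b$ has shadow $\bar p$ and record $\bar\tau$. The case $j=0$ is the lemma. We use induction on $\psi$, in which Boolean connectives are immediate.

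*Atoms.* Call a vertex *visible* if it lies in $\mathsf{bag}(x)$ or is one of the $b_i$. A formula over $A_x$ can quantify over visible vertices, using a quantifier over the bag and a finite case distinction over the indices $i$. The visible vertices of $G_y$ are the entries of $\bar a_y$, which the binary relations identify, and the $b_i$ with $p_i=y$. Every atomic statement about them in $G_y$ can be read from the current type of $y$. It is therefore expressible in $A_x$, with $y$ as a variable. This handles equality and adjacency, since two equal or adjacent vertices lie together in the bag or in some $G_y$.

Consider an atom stating that $s$ and $t$ are connected in $G_x-S$. All its arguments are visible. Define a graph $J$ on the visible vertices outside $S$: two of them are adjacent if they are adjacent in $G[\mathsf{bag}(x)]$, or connected in $G_y-S$ for some child $y$. By the previous paragraph, $J$ is first-order definable. Cutting paths at their vertices in $\mathsf{bag}(x)$ shows that two vertices of $J$ are connected in $J$ exactly when they are connected in $G_x-S$.

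By Theorem 3.3(2), at most one component of $J$ has more than $q+d$ vertices. So the atom holds exactly when $s,t\notin S$ and one of the following is true:

- $J$ has an $s$–$t$ path of length at most $q+d$;
- each of $s,t$ lies in a connected subgraph of $J$ with $q+d+1$ vertices.

These are first-order conditions.

*Quantifiers.* For $\psi=\exists v_{j+1}\,\chi$, put
$$\psi_{\bar\tau}=\bigvee_\sigma\ \exists p\ \bigl(\mathrm{ext}_{\bar\tau,\sigma}(\bar p,p)\wedge\chi_{\bar\tau\sigma}(\bar z,\bar p,p)\bigr),$$
where $\sigma$ ranges over the candidates for the next entry of the record. The formula $\mathrm{ext}_{\bar\tau,\sigma}$ must say that some extension $\bar bb$ has shadow $\bar pp$ and record $\bar\tau\sigma$. For $\sigma=\bot$, this means that $p\in\mathsf{bag}(x)$. Otherwise it means that:

- $p$ is a child of $x$;
- the current type of $p$, reduced to rank $d-j$, lists $\sigma$ among its one-vertex extensions; and
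- according to $\sigma$, the new vertex differs from all entries of $\bar a_p$.

This condition is quantifier-free, which completes the induction. ∎

**The algorithm.** As observed in [PSSTV22], the Gaifman graph of $A_x$ contains no subdivision of the complete graph on $\max(h,q+2)$ vertices. Indeed, a child has degree at most $q$, so it cannot be a branch vertex. A path through a child $y$ can be rerouted through $\mathsf{comp}(y)$ by Theorem 3.3(3). These sets are disjoint from each other and from the bag, so $G$ would contain such a subdivision too.

Apply Lemma 6.1 to the formula describing each candidate type of rank $d$, and evaluate the result on $(A_x,\bar a_x)$ by Theorem 3.4. This identifies $\mathrm{tp}_d(G_x,\bar a_x)$. Building $A_x$ and evaluating the formulas takes time $f'(\varphi)\|G\|$ for a computable $f'$, and there are at most $n+1$ nodes. Together with the cost of the decomposition, the running time is at most $f(\varphi)\|G\|^3$ for a computable $f$. This proves Theorem 1.2. ∎

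## 7 Discussion

The only step of the oracle that is exponential in $k$ is the search through all sets of gaps at the end of Section 5. Can the smallest closed set containing a given gap be found from the same tables in time $k^{O(1)}$? This would give query time polynomial in $k$, as in [LLPSW26], with size $k^{O(1)}n$ and construction time polynomial in both $n$ and $k$.

Our proof of Theorem 1.2 still uses an unbreakable decomposition. The test in Claim 5.2 relies on integer arithmetic, and we do not know how to use it under quantifiers. We have also not revisited the lower bound of [PSSTV22], or its results on answering and enumerating queries with free variables.
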